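\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\def\V{{\mathcal V}}
\def\que{{\mathbb Q}}
\def\real{{\mathbb R}}
\def\zed{{\mathbb Z}}
\def\Vol{\operatorname{Vol}}
\def\Hom{\operatorname{Hom}}
\def\osc{\operatorname{osc}}
\def\minocc{\operatorname{minocc}}

\begin{document}

\title[Translation lengths and lattice coverings]{Translation lengths in the arc complex and lattice covering densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a rational $d$-dimensional slice of a fully-punctured fibered face of a hyperbolic 3-manifold. Strenner proved that the accumulation points of the normalized translation lengths of the monodromies in the arc complex are described by a continuous function $g$ on the interior of $\Omega$. He conjectured that $g$ is convex, and asked whether the normalized translation length is always smaller than $g$. We disprove the conjecture in every dimension $d \geq 2$. It fails on every quadrilateral slice, and in particular for the magic manifold. We also answer the question negatively in every dimension, and prove a replacement: the supremum of the ratio of the normalized translation length to $g$ equals $1$ when $d=1$, and has order of magnitude exactly $d$ in general.
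\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a cusped hyperbolic 3-manifold of finite volume, and let $\F$ be a fibered face of the unit ball of the Thurston norm $\|\ \|$ on $H^1(M;\real)$ (see \cite{thurston}). Each primitive integral class $\phi$ in the open cone over $\F$ defines a fibration of $M$ with connected fiber $S$ and pseudo-Anosov monodromy $f$. We assume throughout that $\F$ is {\it fully-punctured}, which means that all singularities of $f$ are punctures of $S$; this does not depend on $\phi$. Write $d_{\A}$ for the distance in the 1-skeleton of the {\it arc complex} of $S$, whose vertices are isotopy classes of essential arcs, adjacent when they have disjoint representatives. The {\it asymptotic translation length} of $\phi$ is
$$\ell_{\A}(\phi) = \lim_{n \to \infty} \frac{d_{\A}(\sigma, f^n(\sigma))}{n},$$
where $\sigma$ is any vertex. By a theorem of Futer and Schleimer \cite{fs}, this number controls the geometry of the cusps of $M$.

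The model for the variation of such invariants over $\F$ is a theorem of Fried \cite{fried:zeta}: the normalized entropy of the monodromy extends to a continuous convex function on the interior of $\F$, which tends to infinity at the boundary. Translation lengths are less regular, and their normalization depends on a dimension. A {\it rational $d$-dimensional slice} is a set $\Omega = \F \cap \Sigma$, where $\Sigma$ is a rational $(d+1)$-dimensional subspace of $H^1(M;\real)$ meeting the interior of $\F$. Over compact subsets of the interior of $\Omega$, Baik, Shin and Wu \cite{bsw} bounded the translation length in the curve complex by a multiple of $\|\phi\|^{-1-1/d}$; see also \cite{bksw}. Accordingly, Strenner \cite{strenner} defined
$$\mu_d \left( \frac{\phi}{\|\phi\|} \right) = \|\phi\|^{1+\frac{1}{d}}\, \ell_{\A}(\phi).$$
Theorem 1.1 of \cite{strenner} provides a continuous function $g$ on the interior of $\Omega$, tending to infinity at the boundary, with the following property. Over an interior point $\omega$, the graph of $\mu_d|_{\Omega}$ accumulates exactly on $\{ g(\omega) \}$ if $d=1$, and exactly on $[0,g(\omega)]$ if $d \geq 2$.
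\smallskip

Strenner also found a formula for $g$. Let $\Lambda = \Sigma \cap H^1(M;\zed)$, and normalize Lebesgue measure on the dual space $\Sigma^*$ so that the dual lattice $\Lambda^*$ has determinant~1. Let $\C \subset \Sigma^*$ be the cone dual to the cone over $\Omega$. For $\omega$ in the open cone over $\Omega$, put
$$P_{\omega} = \{ x \in \C : \omega(x) = 1 \}, \qquad \V(\omega) = \frac{1}{d!} \int_{\C} e^{-\omega(x)}\, dx.$$
Then $P_{\omega}$ is a $d$-dimensional polytope, and $\V$ is smooth and homogeneous of degree $-(d+1)$. If $\phi \in \Lambda$ is primitive, then $\V(\phi)$ is the volume of $P_{\phi}$ relative to the lattice $\Lambda^* \cap \ker \phi$. Section~6 of \cite{strenner} shows that
\begin{equation}
\label{occ}
g(\omega) = \left( \frac{\V(\omega)}{\minocc(P_{\omega})} \right)^{\frac{1}{d}}.
\end{equation}
Here, for a convex body $K \subset \real^d$, $\minocc(K)$ is the infimum over all lattices $\Gamma$ of $\Vol(K')/\det \Gamma$, where $K'$ is a largest homothetic copy of $K$ with no point of $\Gamma$ in its interior. If $\Omega$ is a simplex, then so is every $P_{\omega}$, the denominator in (\ref{occ}) is a constant $O_d$, and $g$ is convex. This includes all slices with $d=1$. Three problems are posed in \cite{strenner}, as Conjecture~1.3 and Questions~1.5 and~1.7 of the arXiv version:
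\begin{enumerate}
\item[(a)] Is $g$ always convex?
\item[(b)] What is the value of $O_d$ for $d \geq 2$?
\item[(c)] Is $\mu_d(\omega) < g(\omega)$ at every rational interior point $\omega$ of $\Omega$?
\end{enumerate}
We settle (a) and (c) in all dimensions. To our knowledge, the only earlier results on them are the simplex case of (a) and the verification of (c) at infinitely many points of one face, both in \cite{strenner}.
\smallskip

Problem (b) is a classical one in a different language. The largest $t$ for which some translate of $tK$ has no point of $\Gamma$ in its interior is the {\it covering radius} of $K$, that is, the least $t$ with $tK + \Gamma = \real^d$ (see \cite{kl}). Therefore $\minocc(K)$ is the {\it lattice covering density}
$$\vartheta(K) = \inf \left\{ \frac{\Vol(K)}{\det \Gamma} : K + \Gamma = \real^d \right\} \geq 1,$$
an affine invariant of $K$, and (\ref{occ}) reads
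\begin{equation}
\label{formula}
g(\omega) = G(\omega)\, \vartheta(P_{\omega})^{-\frac{1}{d}}, \qquad \text{where } G = \V^{\frac{1}{d}}.
\end{equation}
In particular $O_d$ is the lattice covering density of the $d$-simplex. Thus $O_2 = 3/2$ by a theorem of F\'ary \cite{fary}; for $d=3$ see \cite{xue}. We write $\Theta_d$ for the supremum of $\vartheta$ over convex bodies in $\real^d$. F\'ary \cite{fary} and Ordentlich, Regev and Weiss \cite{orw} proved, respectively, that
\begin{equation}
\label{Theta}
\Theta_2 = \frac{3}{2}, \qquad \Theta_d = O(d^2).
\end{equation}

A polytope is called a {\it parallelohedron} if its translates by some lattice tile its affine hull. Our first theorem says that $g$ has a corner of the wrong sign wherever $P_{\omega}$ has this property. We use $|\ |$ for a fixed Euclidean norm.

\begin{thm} \label{main} Let $d \geq 2$, and let $\omega_0$ be an interior point of $\Omega$ such that $P_{\omega_0}$ is a parallelohedron. Then there exists $c>0$ such that
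\begin{equation}
\label{corner}
g(\omega_0+v) + g(\omega_0-v) \leq 2 g(\omega_0) - c |v|
\end{equation}
for all sufficiently short vectors $v$ parallel to $\Omega$. Hence $g$ is not convex along any line through $\omega_0$.
\end{thm}

The argument runs as follows. Moving $\omega$ away from $\omega_0$ deforms $P_{\omega_0}$ projectively and destroys its central symmetry. A covering by the deformed polytope with density close to 1 must be close to a tiling by $P_{\omega_0}$. We show that the errors along the common facets of such a tiling cannot cancel, so that $\vartheta(P_{\omega})$ increases at least linearly in every direction. The smooth factor $G$ in (\ref{formula}) cannot compensate for this.

\begin{cor} \label{false} The function $g$ is not convex on any quadrilateral slice. For every $d \geq 2$ there exists a rational $d$-dimensional slice of a fully-punctured fibered face on which $g$ is not convex.
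\end{cor}

For problem (c), let $\kappa_d$ be the supremum of $\mu_d(\omega)/g(\omega)$ over all $M$ and $\F$, all rational $d$-dimensional slices $\Omega$, and all rational interior points $\omega$. Notice that the description of the accumulation points does not by itself imply that $\kappa_d$ is finite.

\begin{thm} \label{ratio} We have $\kappa_1 = 1$, and this supremum is attained. For $d \geq 2$,
\begin{equation}
\label{kappa}
1 < \left( d!\, O_d \right)^{\frac{1}{d}} \leq \kappa_d \leq \frac{8}{\pi} \left( d!\, \Theta_d \right)^{\frac{1}{d}}.
\end{equation}
In particular $\frac{d}{e} \leq \kappa_d \leq \left( \frac{8}{\pi} + o(1) \right) \frac{d}{e}$. Moreover, $\sqrt{3} \leq \kappa_2 \leq 2$.
\end{thm}

\noindent
Thus the inequality in (c) fails in every dimension, and its non-strict form holds if and only if $d=1$.
\smallskip

Theorem \ref{main} is proved in section~2. In section~3 we treat quadrilateral slices, compute $g$ along a segment for the magic manifold, and show that $g$ is always convex up to a small factor. In section~4 we bound $\ell_{\A}(\phi)$ by the lattice width of $P_{\phi}$, which gives the upper bounds of Theorem \ref{ratio}. Section~5 contains an explicit family of punctured torus bundles, which completes the proofs of Corollary \ref{false} and Theorem \ref{ratio}.

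\section{Proof of Theorem \ref{main}}

By a theorem of Minkowski, every parallelohedron is centrally symmetric. Let $P \subset \real^d$ be a parallelohedron centered at the origin. For short vectors $\xi \in \real^d$ define the convex polytope
$$P(\xi) = \left\{ \frac{x}{1+\xi \cdot x} : x \in P \right\}.$$
The main step is the following estimate.

\begin{lem} \label{linear} If $d \geq 2$, there exists $c_1>0$ such that $\vartheta(P(\xi)) \geq 1 + c_1 |\xi|$ for all sufficiently short $\xi$.
\end{lem}

\proof
Suppose not. Then there are $t_j \to 0^+$, unit vectors $\zeta_j \to \zeta$, and lattices $\Gamma_j$ such that the polytopes $P_j = P(t_j \zeta_j)$ satisfy
\begin{equation}
\label{thin}
P_j + \Gamma_j = \real^d, \qquad \frac{\Vol(P_j)}{\det \Gamma_j} = 1 + o(t_j).
\end{equation}
The Euclidean covering radii of the $\Gamma_j$ are bounded, hence so are their successive minima, and they have bases of bounded length. Also $\det \Gamma_j \to \Vol(P)$. After passing to a subsequence, these bases converge to a basis of a lattice $\Gamma$ with $P + \Gamma = \real^d$ and $\det \Gamma = \Vol(P)$. Thus $P + \Gamma$ is a tiling.

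Let $k$ be a nonzero vector of the dual lattice $\Gamma^*$, and choose nonzero $k_j \in \Gamma_j^*$ with $k_j \to k$. The $\Gamma_j$-periodic function
$$x \mapsto \sum_{\gamma \in \Gamma_j} \mathbf 1_{P_j}(x-\gamma) - 1$$
is nonnegative, so its Fourier coefficients are bounded in absolute value by its mean, which is $o(t_j)$ by (\ref{thin}). Its coefficient at $k_j$ equals $(\det \Gamma_j)^{-1} \int_{P_j} e^{-2\pi i k_j \cdot x}\, dx$. Taking imaginary parts, we obtain
\begin{equation}
\label{sine}
\int_{P_j} \sin(2\pi k_j \cdot x)\, dx = o(t_j).
\end{equation}

The map $x \mapsto x/(1+\xi \cdot x)$ has Jacobian $(1+\xi \cdot x)^{-d-1}$. By Taylor's formula and the divergence theorem, every smooth function $F$ satisfies
\begin{equation}
\label{variation}
\int_{P(\xi)} F\, dx = \int_P F\, dx - \int_{\partial P} F(x)\, (\xi \cdot x)(x \cdot n)\, dS + O(|\xi|^2).
\end{equation}
Here $n$ is the outer unit normal, and the implied constant depends only on $P$ and the $C^2$ norm of $F$. Define a signed measure on $\partial P$ by
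$$d\nu = (\zeta \cdot x)(x \cdot n)\, dS.$$
Since $P=-P$, the integral of $\sin(2\pi k_j \cdot x)$ over $P$ is zero. Hence (\ref{sine}) and (\ref{variation}), divided by $t_j$, give $\int \sin(2\pi k \cdot x)\, d\nu = 0$ in the limit. The measure $\nu$ changes sign under $x \mapsto -x$, so $\int \cos(2\pi k \cdot x)\, d\nu = 0$ for every $k$, including $k=0$. All Fourier coefficients of the image of $\nu$ in $\real^d/\Gamma$ therefore vanish. In other words, the sum of the translates of $\nu$ by $\Gamma$ is the zero measure.

Since $d \geq 2$, there is a facet $\Phi$ of $P$ whose normal is not parallel to $\zeta$. Let $H$ be its affine hull, and let $h>0$ be the distance from $H$ to the origin. Choose a point $y \in \Phi$ which lies on no face of codimension two of any tile, and on no facet of a tile which is not contained in $H$. Then $y$ belongs to exactly two tiles, one on each side of $H$. These are $P$ and some $P+\gamma$, with $y-\gamma$ in the relative interior of $-\Phi$. Both on $\Phi$ and on $-\Phi$ we have $x \cdot n = h$. Near $y$, the sum of the translates of $\nu$ is therefore the measure on $H$ with density
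$$h\, \zeta \cdot x + h\, \zeta \cdot (x-\gamma).$$
This affine function is not constant on $H$, by the choice of $\Phi$. It cannot vanish in a neighborhood of $y$, and we have reached a contradiction.
\endproof

We can now prove the theorem. Identify $\ker \omega_0 \subset \Sigma^*$ with $\real^d$, and write $P_{\omega_0} = p + P$, where $p$ is the center of $P_{\omega_0}$. Let $\omega = \omega_0 + v$ with $v$ short and parallel to $\Omega$, and let $\xi$ be the restriction of $v/\omega(p)$ to $\ker \omega_0$. Then
$$P_{\omega} = \left\{ \frac{p+x}{\omega(p)(1+\xi \cdot x)} : x \in P \right\}.$$
Projection along $p$ is an affine isomorphism from the hyperplane $\{\omega = 1\}$ to $\ker \omega_0$, and it maps $P_{\omega}$ onto $\omega(p)^{-1} P(\xi)$. Hence $\vartheta(P_{\omega}) = \vartheta(P(\xi))$.

The affine hull of $\Omega$ does not contain the origin, so $\omega_0$ is not parallel to $\Omega$. Restriction to $\ker \omega_0$ is therefore injective on vectors parallel to $\Omega$, and $|\xi|$ is at least a constant multiple of $|v|$. By (\ref{formula}) and Lemma \ref{linear}, there exists $c_2>0$ with
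$$g(\omega_0 \pm v) \leq G(\omega_0 \pm v)\, (1 - c_2 |v|)$$
for short $v$. On the other hand $g(\omega_0) = G(\omega_0)$, because $\vartheta(P)=1$. Since $G$ is smooth,
$$G(\omega_0+v) + G(\omega_0-v) = 2G(\omega_0) + O(|v|^2),$$
and (\ref{corner}) follows.

\section{Corollaries}

We begin with the first statement of Corollary \ref{false}. Let $\Omega$ be a quadrilateral with consecutive vertices $\eta_1, \dots, \eta_4$, and let $\omega_0$ be the intersection point of its diagonals, so that
$$\omega_0 = a_1 \eta_1 + a_3 \eta_3 = a_2 \eta_2 + a_4 \eta_4$$
with all $a_i>0$. The cone $\C$ is given by the four inequalities $\eta_i \geq 0$. Within the plane $\{ \omega_0 = 1\}$ they become $0 \leq a_1 \eta_1 \leq 1$ and $0 \leq a_2 \eta_2 \leq 1$. Hence $P_{\omega_0}$ is a parallelogram, and Theorem \ref{main} applies.
\smallskip

A familiar example is the {\it magic manifold}, the complement of the hyperbolic 3-chain link. In a suitable basis of $H^1(M;\zed) \cong \zed^3$ it has a fibered face $\F$ with vertices
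$$(1,0,0),\ (1,1,1),\ (0,1,0),\ (0,0,-1),$$
and this face is fully-punctured (see \cite{thurston} and section~3 of \cite{kt}). Here the corner can be computed exactly, without Lemma \ref{linear}.

\begin{cor} \label{magic} Let $\Omega = \F$ be the above face, and let $\omega_t = \left( \frac{1+t}{2}, \frac{1-t}{2}, 0 \right)$. Then for $|t| \leq \frac{1}{2}$,
$$g(\omega_t) = \frac{2 \sqrt{2-|t|}}{1-t^2}.$$
\end{cor}

\proof
The cone $\C$ is spanned by $r_1 = (1,0,0)$, $r_2 = (0,1,0)$, $r_3 = (1,0,-1)$ and $r_4 = (0,1,-1)$. It is the union of the unimodular cones spanned by $r_1,r_2,r_4$ and by $r_1,r_3,r_4$. Writing $\omega_t = (a,b,0)$, we find
\begin{equation}
\label{magic_vol}
\V(\omega_t) = \frac{1}{2} \left( \frac{1}{ab^2} + \frac{1}{a^2b} \right) = \frac{8}{(1-t^2)^2}.
\end{equation}
The polygon $P_{\omega_t}$ has vertices $r_1/a$, $r_3/a$, $r_2/b$, $r_4/b$, so it is a trapezoid with parallel sides in the ratio $a:b$. We may assume $t \geq 0$. Then $P_{\omega_t}$ is affinely equivalent to
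$$K = \{ (x,y) : |y| \leq 1,\ |x| \leq 1-ty \},$$
which has area 4.

The covering densities of all quadrilaterals were determined by Sriamorn \cite{sriamorn}; we include the short computation for $K$. By \cite{fary}, $\Vol(K)/\vartheta(K)$ is the largest area of a centrally symmetric polygon in $K$ with at most six sides. Since $K$ has at most three edge directions, this is the largest area of $K \cap (2z-K)$ over $z \in K$. The square root of the latter area is concave in $z$ by the Brunn--Minkowski inequality, so by symmetry we may take $z=(0,s)$. The area is then
$$4(1-|s|) \left( 1 - ts - \frac{t(1-|s|)}{2} \right) \leq 4 (1-|s|) \left( 1 - \frac{t}{2} + \frac{3t|s|}{2} \right) \leq 4 \left( 1 - \frac{t}{2} \right),$$
where the last step uses $t \leq \frac{1}{2}$. Equality holds at $s=0$. Thus $\vartheta(K)^{-1} = 1-\frac{t}{2}$, and the result follows from (\ref{formula}) and (\ref{magic_vol}).
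\endproof

The following rounded values show the local maximum of $g$ at the midpoint of this segment.
\begin{center}
\begin{tabular}{|l|l|l|l|l|l|} \hline
$t$ & $0$ & $\pm 1/16$ & $\pm 1/8$ & $\pm 1/4$ & $\pm 1/2$ \\ \hline \hline
$g(\omega_t)$ & 2.8284 & 2.7948 & 2.7821 & 2.8221 & 3.2660 \\ \hline
$G(\omega_t)$ & 2.8284 & 2.8395 & 2.8733 & 3.0170 & 3.7712 \\ \hline
\end{tabular}
\end{center}
\smallskip

{\it Remark.} The failure of convexity is never large. By H\"older's inequality $\log \V$ is convex, and hence so is $G$. By (\ref{formula}) we have $g \leq G \leq \Theta_d^{1/d} g$ on every slice. According to (\ref{Theta}), the factor $\Theta_d^{1/d}$ is $\sqrt{3/2}$ for $d=2$, and $1+O\left( \frac{\log d}{d} \right)$ for large $d$.

\section{Lattice width}

Let $\phi \in \Lambda$ be a primitive class in the open cone over $\Omega$, with fiber $S$ and monodromy $f$, and let $\omega = \phi/\|\phi\|$. By (\ref{formula}) and the homogeneity of $\V$,
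\begin{equation}
\label{quotient}
\frac{\mu_d(\omega)}{g(\omega)} = \ell_{\A}(\phi) \left( \frac{\vartheta(P_{\phi})}{\V(\phi)} \right)^{\frac{1}{d}}.
\end{equation}
The lattice dual to $\Lambda^* \cap \ker \phi$ is $\Lambda/\zed \phi$, so the {\it lattice width} of $P_{\phi}$ is
$$w(\phi) = \min_{\eta \in \Lambda \setminus \zed \phi} \left( \max_{P_{\phi}} \eta - \min_{P_{\phi}} \eta \right).$$
To compare it with $\ell_{\A}(\phi)$ we need two standard facts.

The first concerns the flat metric on $S$ given by the invariant foliations of $f$. All its singularities are punctures. A {\it saddle connection} is a straight segment in $S$ running between punctures; it is an essential simple arc, and $f$ permutes the saddle connections.

\begin{lem}[see section 2 of \cite{mt}] \label{straight} Every essential simple arc or closed curve in $S$ has a geodesic representative which is a concatenation of saddle connections. If two such arcs or curves can be made disjoint, then any saddle connection in a representative of the first and any saddle connection in a representative of the second are equal or disjoint.
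\end{lem}

\noindent
Here representatives are taken in the completion of the universal cover of $S$, which is a CAT(0) space, and two geodesics crossing at a regular point of it have linked endpoints.

For the second fact, replace each puncture by its circle of directions. Then $f$ extends to a diffeomorphism of the resulting compact surface $\bar S$, and $M$ is the interior of its mapping torus $\bar M$. Represent a class $\eta \in H^1(M;\real)$ by a closed 1-form $\alpha$ on $\bar M$. For $x \in \bar S$, let $\delta_n(x)$ be the integral of $\alpha$ along the orbit of the suspension flow from $x$ to its $n$-th return $f^n(x)$. The limit
$$m(\eta) = \lim_{n \to \infty} \frac{1}{n} \min_{\bar S} \delta_n$$
exists by superadditivity and is independent of $\alpha$. Fried's duality between the fibered cone and the homology directions of the flow (\cite{fried:fib}, \cite{fried:cross}; see also \cite{lmt}) takes the following form.

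\begin{lem}[Fried] \label{fried} A class $\eta$ lies in the open cone over $\F$ if and only if $m(\eta)>0$.
\end{lem}

\noindent
For $\eta \in \Sigma$, the class $\eta - t \phi$ lies in the open cone if and only if $t < \min_{P_{\phi}} \eta$. Since $m(\eta - t\phi) = m(\eta) - t$, it follows that $m(\eta) = \min_{P_{\phi}} \eta$. Applying this to $\pm \eta$, and writing $\osc$ for the maximum minus the minimum, we obtain
\begin{equation}
\label{osc}
\lim_{n \to \infty} \frac{\osc \delta_n}{n} = \max_{P_{\phi}} \eta - \min_{P_{\phi}} \eta.
\end{equation}

The next proof measures distance by the number of levels crossed in a cyclic cover. This idea goes back to Kakimizu \cite{kakimizu}, and abelian covers are also the source of the upper bounds in \cite{bsw}.

\begin{thm} \label{width} For every primitive class $\phi$ in the open cone over $\Omega$,
$$\ell_{\A}(\phi) \leq w(\phi).$$
\end{thm}

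\proof
Let $\eta \in \Lambda \setminus \zed \phi$. Since $\eta$ is integral, $\alpha$ is the differential of a smooth map $\bar M \to \real/\zed$. Let $u$ be the restriction of this map to $\bar S$. It represents $\eta|_S$, which is nonzero because the kernel of restriction is $\zed \phi$. We have $u \circ f^n = u + \delta_n$ modulo~1.

Fix $n$, let $r = \lfloor \osc \delta_n \rfloor + 1$, and define
$$u_j = u + \frac{j}{r}\, \delta_n : \bar S \to \real/\zed, \qquad 0 \leq j \leq r.$$
The function $\delta_n/r$ takes its values in a closed interval $J$ of length less than 1. By Sard's theorem we can successively choose $c_j \in \real/\zed$, regular for $u_j$ and for its restriction to the boundary, such that $c_{j+1}-c_j \notin J + \zed$. Then the level sets $u_j^{-1}(c_j)$ and $u_{j+1}^{-1}(c_{j+1})$ are disjoint.

Each of these level sets is Poincar\'e dual to $\eta|_S$. It therefore has a component $\gamma_j$ which is nonzero in $H_1(\bar S, \partial \bar S)$, and such a component is an essential arc or curve. Both $\gamma_r$ and $f^{-n}(\gamma_0)$ are components of level sets of $u_r = u \circ f^n$, so they are equal or disjoint. Choose a saddle connection $\sigma_j$ in a geodesic representative of each $\gamma_j$. By Lemma \ref{straight}, consecutive terms of
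$$\sigma_0,\ \sigma_1,\ \dots,\ \sigma_r,\ f^{-n}(\sigma_0)$$
are equal or disjoint. Hence
$$n\, \ell_{\A}(\phi) \leq d_{\A}(\sigma_0, f^{-n}(\sigma_0)) \leq \osc \delta_n + 2.$$
Now divide by $n$, use (\ref{osc}), and minimize over $\eta$.
\endproof

We deduce the upper bounds in Theorem \ref{ratio}. If $d=1$, then $P_{\phi}$ is a segment, so $\vartheta(P_{\phi})=1$ and $w(\phi) = \V(\phi)$. By (\ref{quotient}) and Theorem \ref{width}, $\kappa_1 \leq 1$. If $d=2$, then $w(\phi)^2 \leq \frac{8}{3} \V(\phi)$ by the inequality of Fejes T\'oth and Makai \cite{ftm}, and (\ref{Theta}) gives $\kappa_2 \leq 2$.

In general, let $D = P_{\phi} - P_{\phi}$ and let $D^{\circ}$ be its polar body, with volumes taken relative to $\Lambda^* \cap \ker \phi$ and its dual. Then $w(\phi)$ is the first minimum of $D^{\circ}$. Minkowski's convex body theorem, Kuperberg's bound on the volume product \cite{kuperberg}, and the Rogers--Shephard inequality \cite{rs} give, in this order,
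$$w(\phi)^d\, \Vol(D^{\circ}) \leq 2^d, \qquad \Vol(D) \Vol(D^{\circ}) \geq \frac{\pi^d}{d!}, \qquad \Vol(D) \leq 4^d\, \V(\phi).$$
Thus $w(\phi)^d \leq (8/\pi)^d\, d!\, \V(\phi)$, and the upper bound in (\ref{kappa}) follows from (\ref{quotient}) and Theorem \ref{width}.

\section{Punctured torus bundles}

Let $k \geq 2$ and $N = 2k+2$. Define
$$L = \{ (x,y) \in \zed^2 : x+y \equiv 0 \ (\mathrm{mod}\ k) \}, \qquad S = (\real^2 \setminus \zed^2)/L,$$
so that $S$ is a torus with $k$ punctures. The linear map
$$f(x,y) = (-y,\ x+Ny)$$
has determinant 1 and trace $N>2$, and it preserves $x+y$ modulo $k$ on $\zed^2$. It therefore induces a pseudo-Anosov map of $S$ which fixes every puncture and has no singularities in $S$. Let $M_k$ be its mapping torus, which is hyperbolic by Thurston's theorem. Let $\phi$ be the class of this fibration, and $\F_k$ the corresponding fully-punctured fibered face.

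\begin{thm} \label{torus} There is an isomorphism $H^1(M_k;\zed) \cong \zed^k$ under which $\phi = (1, \dots, 1)$ and the open cone over $\F_k$ is the positive orthant. Moreover, $\ell_{\A}(\phi) = 1$.
\end{thm}

\proof
The surface $S$ is the union of the open sets $X = \{ y \notin \zed \}$ and $Y = \{ x \notin \zed \}$. Each is a single flat annulus of width 1 and circumference $k$, and $f(X)=Y$. Their intersection consists of $k$ open unit squares $Q_1, \dots, Q_k$. The center $(x,y)$ of each square is fixed by $f$, because $f(x,y)-(x,y)$ has integral first coordinate and coordinate sum $2ky \in k \zed$. Let $z_i \in H_1(M_k;\zed)$ be the class of the closed orbit through the center of $Q_i$. We will show that
\begin{equation}
\label{iso}
\eta \mapsto (\eta(z_1), \dots, \eta(z_k))
\end{equation}
is the required isomorphism. It clearly sends $\phi$ to $(1,\dots,1)$.

By the Mayer--Vietoris sequence, the quotient of $H_1(S;\zed)$ by the core curves of $X$ and $Y$ is
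$$A = \{ a \in \zed^k : a_1 + \dots + a_k = 0 \}.$$
Let $W \subset H_1(S;\real)$ be the span of the two cores. The group $\zed^2/L$ acts on $S$ by translations, which commute with $f$ and preserve both cores. The quotient surface is a once-punctured torus, so $W$ is the whole invariant subspace of this action, and $f$ preserves $W$. Now $W$ maps isomorphically to the homology of the closed torus, where $f$ does not have the eigenvalue 1. A complement of $W$ is spanned by the loops around the punctures, whose classes are fixed by $f$. Consequently $f$ acts trivially on $A$, and the $f$-invariant classes in $H^1(S;\zed)$ are exactly the elements of $\Hom(A,\zed)$. We obtain an exact sequence
\begin{equation}
\label{wang}
0 \to \zed \phi \to H^1(M_k;\zed) \to \Hom(A,\zed) \to 0.
\end{equation}

Let $\tilde S$ be the cover of $S$ with deck group $A$, and write $e_1, \dots, e_k$ for the standard basis of $\zed^k$. The lifts of $X$ are annuli $X_a$ with $a \in A$, the lifts of $Y$ are annuli $Y_b$ with $b \in A + e_1$, and the lift of $Q_i$ in $X_a$ lies in $Y_{a+e_i}$. A lift $\tilde f$ of $f$ commutes with the deck group, so there is a fixed $b$ with $\tilde f(X_a) = Y_{a+b}$ for all $a$. Hence a point of $X_a$ whose image lies over $Q_i$ is mapped into $X_{a+b-e_i}$.

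Let $\eta \in H^1(M_k;\real)$ restrict to $\xi \in \Hom(A,\real)$, and take $\alpha$ and $\delta_n$ as in section~4. Let $U$ be a primitive of the pullback of $\alpha$ to $\tilde S$. Then $U = \xi(a) + O(1)$ on $X_a$, uniformly in $a$. The functions $\delta_1$ and $U \circ \tilde f - U$ have the same differential, so $\delta_1 = U \circ \tilde f - U + c$ for a constant $c$. If $f^j(p) \in Q_{i_j}$ for $0 \leq j \leq n$, it follows that
$$\delta_n(p) = \sum_{j=1}^n \left( \xi(b - e_{i_j}) + c \right) + O(1).$$
Applying this to the center of $Q_i$ and letting $n \to \infty$ gives
\begin{equation}
\label{orbit}
\eta(z_i) = \xi(b-e_i) + c.
\end{equation}
For each $n$ the points $p$ just considered are dense in $\bar S$, so $m(\eta) = \min_i \eta(z_i)$. By (\ref{orbit}) we have $\eta(z_i) - \eta(z_j) = \xi(e_j-e_i)$, and together with (\ref{wang}) this shows that (\ref{iso}) is an isomorphism onto $\zed^k$. By Lemma \ref{fried}, it takes the open cone over $\F_k$ to the positive orthant.
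\smallskip

For $\Omega = \F_k$ the polytope $P_{\phi}$ is thus the standard simplex, of lattice width 1, and Theorem \ref{width} gives $\ell_{\A}(\phi) \leq 1$. For the opposite inequality we use an elementary version of the annular projections of Masur and Minsky \cite{mm}. If a saddle connection $\sigma$ has direction $(x,y)$, put
$$\tau(\sigma) = -y/x \in \que \cup \{\infty\}, \qquad \tau_n(\sigma) = \tau(f^{-n}(\sigma)).$$
Every non-vertical saddle connection contains a segment crossing the annulus $Y$ from one side to the other. Two such segments intersect if their slopes differ by more than the circumference $k$. Hence
\begin{equation}
\label{step}
|\tau_n(\sigma) - \tau_n(\sigma')| \leq k
\end{equation}
whenever $\sigma$ and $\sigma'$ are equal or disjoint and both values are finite. Since $f^{-1}(x,y) = (Nx+y,-x)$, we also have $\tau_{n+1} = 1/(N-\tau_n)$. By induction,
\begin{equation}
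\label{trap}
\tau_n(\sigma) < N-1 \ \text{ or }\ \tau_n(\sigma) = \infty \quad \Longrightarrow \quad 0 \leq \tau_{n'}(\sigma) < 1 \ \text{ for all } n'>n.
\end{equation}
In particular, the sets
$$Z_n = \{ \sigma : 1 \leq \tau_n(\sigma) < N-1 \ \text{ or }\ \tau_n(\sigma) = \infty \}$$
are pairwise disjoint.

Let $\sigma$ be a vertical saddle connection, and consider any path from $\sigma$ to $f^r(\sigma)$ in the arc complex, where $r \geq 1$. By Lemma \ref{straight} we may assume, without increasing its length, that all its vertices are saddle connections. Its endpoints satisfy $\tau_0(\sigma) = \tau_r(f^r(\sigma)) = \infty$, so they lie in $Z_0$ and $Z_r$. Let $0<n<r$. By (\ref{trap}),
$$\tau_n(\sigma) < 1, \qquad N-1 \leq \tau_n(f^r(\sigma)) < \infty.$$
If $\tau_n$ is infinite at some vertex of the path, that vertex is in $Z_n$. Otherwise, by (\ref{step}), the first vertex with $\tau_n \geq 1$ has $\tau_n < k+1 < N-1$, and so lies in $Z_n$. The path therefore meets each of the disjoint sets $Z_0, \dots, Z_r$, and its length is at least $r$. Thus $\ell_{\A}(\phi) \geq 1$.
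\endproof

To finish the proof of Theorem \ref{ratio}, take $k=d+1$ and $\Omega = \F_k$. Then $\V(\phi) = 1/d!$ and $\vartheta(P_{\phi}) = O_d$, so at the point $\omega = \phi/\|\phi\|$ formula (\ref{quotient}) gives
$$\frac{\mu_d(\omega)}{g(\omega)} = \left( d!\, O_d \right)^{\frac{1}{d}}.$$
This equals 1 for $d=1$ and $\sqrt 3$ for $d=2$, and it exceeds 1 for all $d \geq 2$. The bounds in terms of $d/e$ follow from (\ref{kappa}), (\ref{Theta}) and Stirling's formula.

To finish the proof of Corollary \ref{false}, take $k=2^d$. Index the coordinates in Theorem \ref{torus} by the vertices of the cube $[0,1]^d$, so that cohomology classes become functions on $\{0,1\}^d$. Let $\Sigma$ be the subspace of affine functions. It is rational of dimension $d+1$ and contains $\phi$, so $\Omega = \F_k \cap \Sigma$ is a rational $d$-dimensional slice. Its dual cone $\C$ is spanned by the evaluations at the vertices. Hence $P_{\phi}$ is affinely equivalent to the cube, which is a parallelohedron, and Theorem \ref{main} applies at $\omega_0 = \phi/\|\phi\|$.
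\smallskip

The same construction realizes every rational polytope, up to affine equivalence, as $P_{\phi}$ for a slice of some $\F_k$. We have not decided whether $g$ can be convex on a slice other than a simplex, nor determined the exact value of $\kappa_d$ for $d \geq 2$.

\end{document}
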